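\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assuBG}{Assumption (BG)}
\newtheorem*{assuBMT}{Assumption (BMT$_\gamma$)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title{Halphen's problem on polarized threefolds in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary smooth polarized complex threefold, we bound the arithmetic genus of an integral curve of degree $d$ lying on no surface of degree less than $k$, for all $d$ and $k$. The leading term of the bound does not depend on the threefold, and it is optimal on every threefold. This extends a theorem of Macr\`i and Schmidt, who treated the range $d>k(k-1)$ on special threefolds of Picard rank one. For abelian threefolds of Picard rank one we obtain a bound in all degrees without error term. It is the counterpart of the bound conjectured for space curves by Hartshorne and Hirschowitz.
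\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Halphen's problem asks for the largest genus of a space curve of degree $d$ that lies on no surface of degree less than $k$. The question makes sense on any smooth projective threefold $X$ with an ample divisor $H$. We use the normalized degrees $\deg S=H^2\cdot S/H^3$ for divisors and $\deg C=H\cdot C/H^3$ for curves. Instead of the arithmetic genus $g$ of $C$ we bound
\[
e(C):=\frac{\ch_3(\II_C)}{H^3}=\frac{1}{H^3}\left(g-1-\frac{K_X\cdot C}{2}\right).
\]
The following result is due to Gruson--Peskine and Harris \cite{GP78,Harris80} for $\P^3$. In this generality it is the main theorem of \cite{MS18}.

\begin{thm}[Macr\`i--Schmidt]\label{thm:MS}
Suppose that $\NS(X)=\Z H$, that all sheaves have $\ch_2\in\frac12H^2\Z$ and $\ch_3\in\frac16H^3\Z$, and that the Bogomolov and Bayer--Macr\`i--Toda inequalities hold on $X$. Let $k$ be a positive integer, and let $C$ be an integral curve of degree $d>k(k-1)$ on no surface of degree less than $k$. Then\footnote{In \cite{MS18} the hypothesis is written $H^0(\II_C((k-1)H'))=0$ for all $H'\equiv H$, which is equivalent when the class of $H$ is effective. The bound there is also rounded down to $\frac16\Z$.}
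\[
e(C)\leq E(d,k):=\frac{d^2}{2k}+\frac{dk}{2}-\frac f2\left(k-f-1+\frac fk\right),\qquad\text{where } d+f\in k\Z,\ 0\leq f<k.
\]
\end{thm}

The aim of this article is to remove both the condition $d>k(k-1)$ and the conditions on $X$.

\subsubsection*{The main theorem}

For real numbers $d,k>0$ define
\[
\Phi(d,k):=\begin{cases}
dk-\dfrac{k^3}{6}&\text{if } d\leq k^2/3,\\[2mm]
dk-\dfrac{k^3}{6}+\dfrac{u^3}{6}&\text{if } d=\dfrac{k^2+ku+u^2}{3}\text{ with } 0\leq u\leq k,\\[2mm]
\dfrac{d^2}{2k}+\dfrac{dk}{2}&\text{if } d\geq k^2.
\end{cases}
\]
The three cases correspond to the classical ranges A, B and C for space curves.

\begin{thm}[See Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:main}
Let $X$ be any smooth complex projective threefold and $H$ any ample divisor. There is a constant $c=c(X,H)$ with the following properties.
\begin{enumerate}[(i)]
\item Every integral curve $C\subset X$ of degree $d$ on no surface of degree less than $k$ satisfies
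\[
e(C)\leq\Phi(d,k)+c(k^2+1).
\]
\item Let $mH$ be base point free. Let $k=mk_0$ and $d=m^2d_0$ for integers $k_0\gg0$ and $d_0\geq\frac16(k_0^2+4k_0+6)$. Then there is a smooth connected curve $C\subset X$ of degree $d$ on no surface of degree less than $k$ with
\[
e(C)\geq\Phi(d,k)-ck^2.
\]
\end{enumerate}
\end{thm}

Here $m$ is fixed along with $H$. Since $g\geq0$, part (i) forces $d\geq k^2/6-O(k)$, so part (ii) reaches every possible limit of the ratio $d/k^2$. For $d<k^2$, Theorem \ref{thm:MS} can only be applied after lowering $k$ to about $\sqrt d$. It then gives about $d^{3/2}$, which exceeds $\Phi(d,k)$ already in the leading order $k^3$. In the middle range, $\Phi$ is the leading term of the value predicted for $\P^3$ by Hartshorne and Hirschowitz \cite{HH88}.

\subsubsection*{Precise bounds}

The motivating case of Theorem \ref{thm:MS} is that of principally polarized abelian threefolds of Picard rank one. There we cover the missing degrees without any error term.

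\begin{thm}[See Theorem \ref{thm:abelian}]\label{thm:ppav}
Let $(X,\Theta)$ be a principally polarized complex abelian threefold of Picard rank one, and $k$ a positive integer. Let $C$ be an integral curve of class $n\Theta^2/2$ with $n<2k^2$, such that $H^0(\II_C\otimes L)=0$ for some line bundle $L\equiv k\Theta$. Put $n_j=\lceil\frac23(k^2+kj+j^2)\rceil$, and let $j\geq0$ be the least integer with $n\leq n_j$. Then
\[
g\leq\begin{cases}
1+3nk-k^3&\text{if } j=0,\\
1+3nk-k^3+(j-1)^3+\lceil 3q^2/4\rceil&\text{if } j\geq1,
\end{cases}
\]
where $q=\max\{0,\,n-n_j+2j-1\}$.
\end{thm}

This formula has the same shape as the Hartshorne--Hirschowitz conjecture. Theorem \ref{thm:abelian} allows polarizations of any type. In Proposition \ref{prop:example} we show that equality holds for $k-O(1)$ values of $n$ below the range of Theorem \ref{thm:MS}.

In large degree, the error in Theorem \ref{thm:main}(i) is in fact bounded.

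\begin{thm}[See Theorem \ref{thm:large}]\label{thm:large_intro}
Let $(X,H)$ be any smooth polarized complex threefold, and let $C$ be as in Theorem \ref{thm:main}(i). If $d\geq k^2$, then $e(C)\leq\Phi(d,k)+c$. If $\NS(X)=\Z H$, $k\in\Z$ and $d>k(k-1)$, then $e(C)\leq E(d,k)+c$. The constant $c$ depends only on $(X,H)$, and it is zero if the Bayer--Macr\`i--Toda inequality holds.
\end{thm}

The version proved below also contains Theorem \ref{thm:MS} in any characteristic, and it shows that the conditions on $\ch_2$ and $\ch_3$ are not needed there.

We do not determine the exact maximal genus. The term of order $k^2$ in Theorem \ref{thm:main} is left open, and we do not know whether Theorem \ref{thm:ppav} is sharp in all degrees. For general $X$, the upper bounds use the recent generalized Bogomolov--Gieseker inequality of Li, Liu, Perry and Zhao \cite{LLPZ26}. This input is not needed for abelian threefolds, or whenever the original Bayer--Macr\`i--Toda inequality is known.

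\subsubsection*{Related work}

The link between tilt stability and genus bounds goes back to \cite{BMT14}. For $\P^3$, estimates in small degree were obtained with it in \cite{Sun16} and \cite[Section 4]{MS18}; the introduction of \cite{MS18} lists classical cases of the Hartshorne--Hirschowitz conjecture. On other threefolds of Picard rank one, Castelnuovo type bounds for arbitrary one-dimensional subschemes are proved in \cite{LiuRuan22,Liu24,DRS26,LLPZ26}. They correspond to $k=1$. In particular, \cite{LLPZ26} obtains that case of Theorem \ref{thm:large_intro} in Picard rank one. Earlier bounds on abelian varieties are in \cite{Deb94,PP08}.

\subsubsection*{Strategy of the proof}

As in \cite{MS18}, we study $\II_C$ in tilt stability. The argument there analyzes the largest wall. We instead follow the Harder--Narasimhan filtration along a whole horizontal line $\{(\alpha,-b):b>0\}$. Let $A_b\subset\II_C$ be the part of positive tilt slope. The twisted degree of $\II_C/A_b$ is a piecewise linear function $\varphi(b)$, which we call the \emph{profile} of $C$. The proof has four steps.
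\begin{enumerate}[(i)]
\item Up to small errors, the area under $\varphi$ is $d$, and the first moment of $\varphi$ bounds $e(C)$.
\item The profile begins as $\varphi(b)=b$. Once it has left this line and is below $k$, it falls with slope at most $-1$. This gives Theorem \ref{thm:large_intro}.
\item A reflexive sheaf of positive slopes without rank one subsheaves of positive slope satisfies $\ch_2\leq\ch_1^2/6$, up to lower order terms. Applied to a twist of $A_b$ with $b$ close to $k$, this bounds the area under $\varphi$ to the right of $k$. The bounds in small degree follow.
\item Extremal curves are obtained by pulling back space curves along a finite map $X\to\P^3$. A degeneration to a scheme containing a fat point shows that they lie on no surface of small degree, whatever the Picard rank.
\end{enumerate}
The profile plays the role of the numerical character of a plane section in \cite{GP78}, and step (ii) replaces its connectedness. The integral of $\varphi$ is a threefold version of the Chern degree functions of Lahoz and Rojas \cite{LR21}. Step (iii) extends Hartshorne's theorem on sections of rank two reflexive sheaves on $\P^3$ \cite[Theorem 0.1]{Har82}.

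\subsubsection*{Notation}

\begin{center}
\begin{tabular}{r l}
$X$, $H$ & smooth projective threefold and ample divisor over an algebraically closed\\
& field, which is $\C$ in Sections \ref{sec:small} and \ref{sec:sharp}\\
surface & nonzero effective divisor\\
$E(n)$ & $E\otimes\OO_X(nH)$\\
$\mu(E)$ & the slope $\deg c_1(E)/\rk E$\\
$\mu_{\max}$, $\mu_{\min}$ & the extreme Harder--Narasimhan slopes of a sheaf\\
$x_+$ & $\max\{x,0\}$\\
$O(\cdot)$ & an estimate whose constant depends only on $(X,H)$
\end{tabular}
\end{center}

\section{Background on tilt stability}

\subsection{Definition}

For $E\in\mathrm D^b(X)$ and $b\in\R$ let $\ch^{-b}(E)=\ch(E)\exp(bH)$. We record the numerical data of $E$ in the polynomial $p_E(b):=\ch_3^{-b}(E)/H^3$. Its derivatives are
\[
p_E'(b)=\frac{H\cdot\ch_2^{-b}(E)}{H^3},\qquad p_E''(b)=\frac{H^2\cdot\ch_1^{-b}(E)}{H^3},\qquad p_E'''=\rk E.
\]
For a curve of degree $d$ we have $p_{\II_C}(b)=b^3/6-db+e(C)$. We always assume the Bogomolov inequality, which holds automatically in characteristic zero.

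\begin{assuBG}
Torsion-free slope semistable sheaves satisfy $\Delta(E):=(p_E'')^2-2\rk(E)\,p_E'\geq0$.
\end{assuBG}

The abelian category $\Coh^{-b}(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$, such that $\HH^{-1}(E)$ is torsion-free with $\mu_{\max}\leq-b$ and $\HH^0(E)$ has $\mu_{\min}>-b$. Its objects satisfy $p''_E(b)\geq0$. For $\alpha>0$ put
\[
w_E(b):=p_E'(b)-\frac{\alpha^2}{2}\rk E,\qquad \nu_{\alpha,-b}(E):=\frac{w_E(b)}{p_E''(b)},
\]
with $\nu_{\alpha,-b}(E)=+\infty$ if $p_E''(b)=0$. An object $E$ is \emph{tilt (semi)stable} if $\nu_{\alpha,-b}(F)<(\leq)\,\nu_{\alpha,-b}(E/F)$ for all subobjects $0\neq F\neq E$.

\subsection{Properties and inequalities}

The following facts are standard. See \cite{BMT14} and \cite[Lemma 2.7, Section 3 and Appendix B]{BMS16}, or the summaries in \cite[Section 2]{MS18} and \cite[Section 2.2]{LLPZ26}.

\begin{prop}\label{prop:standard}
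Fix $\alpha>0$.
\begin{enumerate}[(i)]
\item Harder--Narasimhan filtrations exist. Tilt semistable objects satisfy $\Delta\geq0$, and those of finite slope have finite filtrations with stable factors of the same slope.
\item A $\nu_{\alpha,-b}$-stable object of finite slope lies in $\Coh^{-b'}(X)$ and is $\nu_{\alpha,-b'}$-stable for all $b'$ near $b$.
\item Let $L\equiv-nH$ be a line bundle. Then $L$ is $\nu_{\alpha,-b}$-stable for $b>n$, and $L[1]$ is $\nu_{\alpha,-b}$-stable for $b<n$.
\item The ideal sheaf of a curve is $\nu_{\alpha,-b}$-stable for $b\gg0$.
\end{enumerate}
\end{prop}

Part (iv) holds because the walls are nested semicircles and an ideal sheaf is stable in the large volume limit. Our second standing assumption involves a constant $\gamma\geq0$.

\begin{assuBMT}
For all $\alpha>0$ and $b\in\R$, every $\nu_{\alpha,-b}$-semistable object $J$ of slope zero satisfies
\[
p_J(b)\leq\left(\frac{\alpha^2}{6}+\gamma\right)p_J''(b).
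\]
\end{assuBMT}

For $\gamma=0$ this is the Bayer--Macr\`i--Toda inequality, and it follows from Assumption C of \cite{MS18}. It holds for complex abelian threefolds \cite{MP16,BMS16}.

\begin{thm}[{\cite[Theorem 1.1]{LLPZ26}}]\label{thm:LLPZ}
Every smooth polarized threefold in characteristic zero satisfies \textup{(BMT$_\gamma$)} for some $\gamma=\gamma(X,H)$.
\end{thm}

More precisely, for objects of slope zero the cited theorem gives $p_J(b)\leq\frac{\alpha^2}6p_J''(b)+\gamma\sqrt{\Delta(J)}$. This suffices, since such objects satisfy
\begin{equation}\label{eq:slopezero}
0\leq\Delta(J)=p_J''(b)^2-\alpha^2(\rk J)^2.
\end{equation}

\section{The profile of a curve}\label{sec:profile}

In this section we fix real numbers $\alpha,k>0$ and an integral curve $C$ of degree $d$ on no surface of degree less than $k$.

\subsection{Construction}

Let $b>0$ and let $A\neq0$ be a subobject of $\II_C$ in $\Coh^{-b}(X)$. The long exact cohomology sequence shows that $A$ is a torsion-free sheaf with $\mu_{\min}(A)>-b$, and that the kernel of the sheaf map $A\to\II_C$ is $\HH^{-1}(\II_C/A)$. In particular $p_A''(b)>0$, so all Harder--Narasimhan factors of $\II_C$ have finite tilt slope. Let
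\[
0\to A_b\to\II_C\to B_b\to0
\]
be the exact sequence in $\Coh^{-b}(X)$ in which $A_b$ collects the factors with $\nu_{\alpha,-b}>0$ and $B_b$ those with $\nu_{\alpha,-b}\leq0$.

\begin{lem}\label{lem:breaks}
There are numbers $\alpha\leq b_1<\dots<b_N$ such that $A_b$ and $B_b$ are constant on each of the intervals $(0,b_1]$, $(b_1,b_2],\dots,(b_N,\infty)$. We have $A_b=0$ on the first interval and $B_b=0$ on the last. For each $i$ there is an exact sequence
\[
0\to J_i\to B_{b_i}\to B_{b_i+\epsilon}\to0\qquad(0<\epsilon\ll1)
\]
in $\Coh^{-b_i}(X)$, where $J_i\neq0$ is $\nu_{\alpha,-b_i}$-semistable of slope zero.
\end{lem}

\begin{proof}
Fix $b$ and refine the Harder--Narasimhan filtration of $\II_C$ to a filtration with stable factors. For $b'$ near $b$ it is still a filtration in $\Coh^{-b'}(X)$ with stable factors. Nonzero slopes keep their sign. If a factor $G$ has $w_G(b)=0$, then $w_G(b')$ has the sign of $b'-b$, because $w_G'(b)=p_G''(b)>0$. Hence $A_{b'}=A_b$ for $b'$ slightly less than $b$. For $b'$ slightly greater than $b$, the object $A_{b'}$ is the extension of the factor of slope zero by $A_b$. So the points at which $A_b$ changes form a locally finite set, and at each of them we get the stated sequence.

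For $b\leq\alpha$, the sheaf $\II_C$ is a subobject of the stable object $\OO_X$, which has slope at most zero. Thus $A_b=0$. For $b\gg0$, the sheaf $\II_C$ is stable of positive slope, so $B_b=0$.
\end{proof}

\begin{defn}
The \emph{profile} of $C$ is the function
\[
\varphi(b):=p_{B_b}''(b)=b-p_{A_b}''(b),\qquad b>0.
\]
We also put $\sigma:=b_1$ and $\delta_i:=p_{J_i}''(b_i)>0$.
\end{defn}

The profile is nonnegative, and it vanishes exactly when $B_b=0$. It is left continuous, has slope $1-\rk A_b$ on each interval, and drops by $\delta_i$ at $b_i$. The function $p''_{A_b}(b)$ is nondecreasing, so $A_b\neq0$ for all $b>\sigma$. Therefore $\varphi(b)=b$ on $(0,\sigma]$, and $\varphi$ is nonincreasing on $[\sigma,\infty)$. In particular $\sum\delta_i\leq\sigma$.

\begin{prop}\label{prop:moments}
For every $t>0$ we have
\begin{align}
\int_t^\infty\varphi(b)\,db&=d+\frac{\alpha^2}2-\frac{t^2}2+w_{A_t}(t),\label{eq:area}\\
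p_{B_t}(t)&\leq\int_t^\infty(b-t)\varphi(b)\,db+\frac{\alpha^2}2\varphi(t)+\gamma\sum_i\delta_i.\label{eq:moment}
\end{align}
In particular, $\int_0^\infty\varphi=d+\alpha^2/2$ and $e(C)\leq\int_0^\infty b\varphi(b)\,db+\gamma\sum\delta_i$.
\end{prop}

\begin{proof}
The function $w_{B_b}(b)$ is continuous, since $w_{J_i}(b_i)=0$. It has derivative $\varphi$ away from the $b_i$, and it vanishes for $b\gg0$. So $w_{B_t}(t)=-\int_t^\infty\varphi$, which is \eqref{eq:area}.

The function $p_{B_b}(b)-\frac{\alpha^2}2p_{B_b}''(b)$ also vanishes for $b\gg0$, and its derivative away from the $b_i$ is $w_{B_b}(b)$. At $b_i$ it drops by $p_{J_i}(b_i)-\frac{\alpha^2}2\delta_i$, which is at most $\gamma\delta_i$ by (BMT$_\gamma$). Integrating from $t$ to $\infty$ gives \eqref{eq:moment}. For the last statement let $t\to0$.
\end{proof}

\subsection{The shape of the profile}

The hypotheses on $C$ enter through the next lemma. The proof of reflexivity is adapted from \cite[Section 3.4]{MS18}.

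\begin{lem}\label{lem:shape}
Let $b>\sigma$ with $\varphi(b)>0$.
\begin{enumerate}[(i)]
\item If $\varphi(b)<k$, then $\rk A_b\geq2$. Thus $\varphi$ has slope at most $-1$ there.
\item The sheaf $A_b$ is reflexive, and its rank one subsheaves have slope at most $-\min\{b,k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=A_b$ and $B=B_b$.

(i) Suppose $\rk A=1$. Then $A$ is a subsheaf of $\II_C$, and $A^{\vee\vee}=\OO_X(-S)$ for an effective divisor $S$ of degree $s=\varphi(b)$. We have $0<s<\min\{b,k\}$, so $S$ does not contain $C$. As $C$ is integral, $A\subset\II_C\cap\OO_X(-S)=\II_C(-S)$. The Hodge index theorem gives
\[
w_B(b)\geq w_{\II_C}(b)-w_{\II_C(-S)}(b)=bs-\frac{H\cdot S^2}{2H^3}\geq bs-\frac{s^2}2>0.
\]
This contradicts the definition of $B$.

(ii) Let $Q=A^{\vee\vee}/A$. The map $A^{\vee\vee}\to\OO_X$ induces a map $Q\to\OO_C$, whose kernel $Q'$ and cokernel $Q''$ are sheaves of dimension at most one. The snake lemma in $\Coh^{-b}(X)$ gives an exact sequence
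\[
0\to\ker(A^{\vee\vee}\to\OO_X)\to Q'\to B\to B'\to Q''\to0,
\]
where $B'$ is a quotient of $\OO_X$. The map $Q'\to B$ is zero, since $B$ has no nonzero subobject of infinite slope. So $Q'$ injects into the torsion-free sheaf $A^{\vee\vee}$, and $Q'=0$.

If $Q\neq0$, then $Q''$ has dimension zero, because $C$ is integral. Then $\nu_{\alpha,-b}(B')=\nu_{\alpha,-b}(B)\leq0$. This is impossible, as $\OO_X$ is stable of positive slope for $b>\alpha$. Hence $A$ is reflexive.

A rank one subsheaf of $A$ is therefore contained in a line bundle $L\subset A$ of the same slope. If $L\to\II_C$ is nonzero, it defines a surface containing $C$, and $\mu(L)\leq-k$. Otherwise $L\subset\HH^{-1}(B)$, and $\mu(L)\leq-b$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $\sigma<t\leq k$, and put $x:=p_{B_t}''(t+\alpha)=\varphi(t)-\alpha(\rk A_t-1)$. Then
\[
x\geq0\qquad\text{and}\qquad\int_t^\infty\varphi\leq\frac{x^2}2+\alpha t.
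\]
\end{lem}

\begin{proof}
The function $\psi(b):=p_{B_b}''(b+\alpha)=\varphi(b)+\alpha\varphi'(b)$ has the same slopes as $\varphi$. At $b_i$ it drops by $\delta_i+\alpha\rk J_i$, which is nonnegative by \eqref{eq:slopezero}. It vanishes when $\varphi$ does. Since $\varphi<k$ on $[t,\infty)$, Lemma \ref{lem:shape}(i) gives $0\leq\psi(b)\leq(x-b+t)_+$ for $b\geq t$. Now integrate, and use $-\int_t^\infty\varphi'\leq\varphi(t)\leq t$.
\end{proof}

\subsection{A comparison principle}

\begin{defn}
Let $t\geq0$. A \emph{barrier} on $(t,\infty)$ is a continuous piecewise linear function $\varphi_*$ with bounded support and $0\leq\varphi_*(b)\leq\min\{b,k\}$, such that one of the following holds.
\begin{enumerate}[(a)]
\item All slopes of $\varphi_*$ are at least $-1$.
\item All divisors on $X$ have integer degree, and all slopes of $\varphi_*$ are integers $\geq-2$. Moreover, there is an integer $n$ with $\varphi_*(b)\leq(n-b)_+$ everywhere, and $\varphi_*(b)>n-1-b$ on every open interval of slope $-2$.
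\end{enumerate}
\end{defn}

\begin{lem}\label{lem:comparison}
Let $\varphi_*$ be a barrier on $(t,\infty)$. There is $b_*\geq\max\{t,\sigma\}$ with $\varphi\geq\varphi_*$ on $(t,b_*)$ and $\varphi\leq\varphi_*$ on $(b_*,\infty)$. If $\int_t^\infty\varphi\leq\int_t^\infty\varphi_*$, then
\[
\int_t^\infty(b-t)\varphi\,db+\int_t^\infty|b-b_*|\,|\varphi-\varphi_*|\,db\leq\int_t^\infty(b-t)\varphi_*\,db.
\]
\end{lem}

\begin{proof}
Suppose $\varphi(b')<\varphi_*(b')$. Then $b'>\sigma$, and $\varphi<k$ on $[b',\infty)$. For the first claim it suffices to show that $\varphi\leq\varphi_*$ on $(b',\infty)$.

Assume not. Since $\varphi$ only jumps downwards, there is an open interval to the right of $b'$ on which both functions are linear, $\varphi>\varphi_*$, and $\varphi$ has the larger slope. By Lemma \ref{lem:shape}(i), the slope of $\varphi$ is at most $-1$. So we are in case (b), and the two slopes are $-1$ and $-2$. On this interval $\rk A_b=2$, so $b+\varphi(b)=-\deg c_1(A_b)$ is an integer. By Lemma \ref{lem:shape}(i) again, $b+\varphi(b)$ is nonincreasing from $b'$ on, as long as $\varphi>0$. We obtain the contradiction
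\[
n-1<b+\varphi_*(b)<b+\varphi(b)\leq b'+\varphi(b')<b'+\varphi_*(b')\leq n.
\]
For the second claim, integrate $\varphi_*-\varphi$ against $b-t=(b-b_*)+(b_*-t)$.
\end{proof}

\section{Curves of large degree}

\begin{thm}\label{thm:large}
Assume \textup{(BG)} and \textup{(BMT$_\gamma$)}, and put $c_\gamma=2\gamma+(2\gamma)^{3/2}$. Let $C$ be an integral curve of degree $d$ on no surface of degree less than $k$.
\begin{enumerate}[(i)]
\item If $d\geq k^2$, then $e(C)\leq\Phi(d,k)+c_\gamma$.
\item If all divisors have integer degree, $k\in\Z_{>0}$ and $d>k(k-1)$, then $e(C)\leq E(d,k)+c_\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T_{r,s}(b)=\min\{b,r,s,r+s-b\}_+$ be the convolution of the indicator functions of $[0,r]$ and $[0,s]$. It has area $rs$ and is symmetric about $(r+s)/2$.

Fix $\alpha>0$ and write $d_\alpha:=d+\alpha^2/2=kl-f$ with $l\geq k$. In case (i) we take $l\in\R$ and $f=0$. In case (ii) we take $l\in\Z$ and $0\leq f<k$. Put $n=k+l$ and
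\[
\varphi_*(b):=T_{k,l}(b)-T_{1,f}(n-b).
\]
If $k\geq1$, then $T_{k,l}(b)-T_{1,k}(n-b)=T_{k,l-1}(b)$, and hence
\begin{equation}\label{eq:sandwich}
T_{k,l-1}\leq\varphi_*\leq T_{k,l}.
\end{equation}
On an open interval where $\varphi_*$ has slope $-2$ we have $T_{k,l}(b)=n-b$ and $T_{1,f}(n-b)<1$. So $\varphi_*$ is a barrier on $(0,\infty)$ in both cases. Its area is $d_\alpha$, and its first moment is
\[
M_\alpha:=\frac{kln}{2}-f\left(n-\frac{f+1}{2}\right).
\]
This equals $\Phi(d_\alpha,k)$ in case (i) and $E(d_\alpha,k)$ in case (ii). Proposition \ref{prop:moments} and Lemma \ref{lem:comparison} give
\begin{equation}\label{eq:deficit}
e(C)\leq M_\alpha+\gamma\sum\delta_i-\Omega,
\end{equation}
where $\Omega$ is the integral of $|b-b_*|$ over the region between the two graphs in the $(b,y)$-plane. We show that large jumps make $\Omega$ large.

The intervals $(\varphi(b_i)-\delta_i,\varphi(b_i))$ are disjoint and lie in $(0,\sigma)$. Let $Y$ be the set of $y<k-1$ in their union, and let $\lambda$ be its measure. Then
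\[
\sum\delta_i\leq\lambda+1+(\sigma-k)_+.
\]
For $y\in Y$ in the $i$-th interval put $z(y)=b_i+y$. The map $z$ is a translation on each interval. It is injective, because $b+\varphi(b)$ is nonincreasing where $b>\sigma$ and $0<\varphi<k$. By \eqref{eq:sandwich} we have the following.
\begin{itemize}
\item If $z(y)>n$, then $\varphi_*(b)<y<\varphi(b)$ for $n-y<b<b_i$. Here we use $n-y>y$.
\item If $z(y)<n-1$, then $\varphi(b)<y<\varphi_*(b)$ for $b_i<b<n-1-y$.
\end{itemize}
So at height $y$ the region contains a segment on one side of $b_*$, whose length is the distance from $z(y)$ to $[n-1,n]$. The contribution of these segments to $\Omega$ is at least
\[
\int_{z(Y)}\frac12\operatorname{dist}(z,[n-1,n])^2\,dz\geq\frac{(\lambda-1)_+^3}{24}.
\]
The region also contains the triangle $k<y<b<\sigma$. Since $b_*\geq\sigma$, it contributes at least $(\sigma-k)_+^3/6$. Therefore
\[
\gamma\sum\delta_i-\Omega\leq2\gamma+\max_{x\geq0}\left(\gamma x-\frac{x^3}{24}\right)+\max_{x\geq0}\left(\gamma x-\frac{x^3}{6}\right)=c_\gamma.
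\]
Both $\Phi$ and $E$ are continuous in $d$, so we conclude by letting $\alpha\to0$ in \eqref{eq:deficit}.
\end{proof}

\section{Curves of small degree}\label{sec:small}

From now on the base field is $\C$. We will use the identity
\begin{equation}\label{eq:identity}
\frac{k^2+ku+u^2}{3}+\frac{(k-u)^2}{6}=\frac{k^2+u^2}{2}
\end{equation}
and the function
\[
\rho(h):=\begin{cases}0&\text{if } h\leq0,\\ (2h)^{3/2}/6&\text{if } 0\leq h\leq1/2,\\ h^2/2+1/24&\text{if } h\geq1/2.\end{cases}
\]
It has the following meaning. If the function $\min\{1,(z-y)_+\}$ of $y\geq0$ has area $h$, then its first moment is $\rho(h)$.

\subsection{Reflexive sheaves without sections}

\begin{prop}\label{prop:reflexive}
There is a constant $a=a(X,H)\geq0$ with the following property. Let $t\in\R$, and let $E$ be a reflexive sheaf with $\mu_{\min}(E)>-t$ whose rank one subsheaves all have slope at most $-t$. Then
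\[
p_E'(t)\leq\frac{(p_E''(t)+a)^2}{6}.
\]
If in addition $X$ is abelian with $\NS(X)=\Z H$, and $H^0(E\otimes L)=0$ for some line bundle $L\equiv tH$, then this holds with $a=0$.
\end{prop}

\begin{proof}
Fix a Euclidean norm on $\NS(X)_\R$. Choose $R$ such that every ball of radius $R/2$ meets every translate of the lattice of divisor classes. Choose $m>0$ such that $\zeta\pm K_X/2$ is ample for all $\zeta$ in the closed ball $U$ of radius $R$ around $mH$. Let $a\geq3$ be so large that $\frac a3H-\zeta-K_X/2$ is ample for all $\zeta\in U$. One more condition on $a$ appears in Case 1 below.

\emph{Rank two.} For a sheaf $F$ of rank two put
\[
\tau(F)=\mu(F)+t,\qquad\Gamma(F)=c_2(F)-\frac{c_1(F)^2}4,\qquad\kappa(F)=\frac{H\cdot\Gamma(F)}{H^3}.
\]
Suppose $\rk E=2$, and write $\tau,\Gamma,\kappa$ for the invariants of $E$. The sheaf $E$ is slope stable, so $\kappa\geq0$. The Hodge index theorem gives $p_E'(t)\leq\tau^2-\kappa$. It therefore suffices to prove
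\begin{equation}\label{eq:ranktwo}
\tau^2-\kappa\leq\frac{(2\tau+a)^2}{6}.
\end{equation}
We use induction on $\tau$, which is a positive element of the discrete set $t+\frac{1}{2H^3}\Z$.

Let $D=\tau H-c_1(E)/2$, a real class of degree $t$. The half ball $\{\zeta\in U:\Gamma\cdot\zeta\geq\Gamma\cdot mH\}$ contains a ball of radius $R/2$. So there is a line bundle $N$ such that
\[
\zeta:=c_1(N)+D+\frac{K_X}2\in U\qquad\text{and}\qquad\Gamma\cdot\zeta\geq0.
\]
The class $\xi:=c_1(N)+D$ is ample. Hence $\mu(N)>-t$ and $\Hom(N,E)=0$.

\emph{Case 1: $\Ext^2(N,E)=0$.} Then $\chi(N,E)\leq0$. We have
\[
\ch(E\otimes N^{-1})=(2,0,-\Gamma,c_3(E)/2)\cdot\exp(\tau H-\xi).
\]
Moreover $c_3(E)\geq0$, since it is the length of $\mathcal Ext^1(E,\OO_X)$. This is \cite[Proposition 2.6]{Har80}; it follows on any smooth threefold from $E^\vee\cong E\otimes\det E^{-1}$. By Riemann--Roch,
\[
0\geq2\int_X\exp(\tau H-\xi)\td(X)-\Gamma\cdot(\tau H-\zeta)\geq H^3\left(\frac{\tau^3}3-\kappa\tau-c'(\tau^2+1)\right),
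\]
where $c'$ depends only on $X$, $H$ and $U$. If $\tau\geq1$, we get $\tau^2-\kappa\leq\frac23\tau^2+2c'\tau$. This implies \eqref{eq:ranktwo} provided $a\geq3c'$. If $\tau<1$, then \eqref{eq:ranktwo} follows from $a\geq3$.

\emph{Case 2: $\Ext^2(N,E)\neq0$.} By Serre duality there is a nonsplit extension
\[
0\to M\to G\to E\to0,\qquad M=N\otimes\omega_X,
\]
and $G$ is reflexive. For a sheaf $F$ let $q_i(F)=H^{3-i}\cdot(\ch(F)\exp(D))_i/H^3$. By the Bogomolov inequality and the Hodge index theorem, torsion-free slope semistable sheaves satisfy $q_2\leq q_1^2/(2\rk)$. Rank two sheaves satisfy $q_2(F)\leq\tau(F)^2-\kappa(F)$, with equality for $F=E$.

Put $\eta=c_1(M)+D=\zeta+K_X/2$ and $\lambda=\deg\eta$. Both $\eta$ and $\frac a3H-\eta$ are nef, so $0\leq\lambda\leq a/3$ and $q_2(M)\geq0$. If $\tau\leq\lambda$, then $a\geq3\tau$ and \eqref{eq:ranktwo} is clear. If $G$ is slope semistable, then \eqref{eq:ranktwo} follows from
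\[
q_2(E)\leq q_2(G)\leq\frac{(2\tau+\lambda)^2}6.
\]

In the remaining case, let $F\subset G$ be the maximal destabilizing subsheaf, and put $\tau'=\mu(F)+t$. Then $F$ is reflexive and $\tau'>(2\tau+\lambda)/3>\lambda$. Thus $F\to E$ is nonzero. Its image has slope greater than $-t$, so it has rank two. Hence $F$ is a rank two subsheaf of $E$, and $\det E=(\det F)(S)$ for an effective divisor $S$. If $S=0$, then $F\to E$ is an isomorphism by reflexivity, and the extension splits. So $s:=\deg S=2\tau-2\tau'$ is positive, and the induction hypothesis applies to $F$.

The sheaf $G/F$ is torsion-free of rank one with determinant $M(S)$, and $s\leq q_1(G/F)<\tau'$. Therefore
\[
q_2(G/F)-q_2(M)\leq\frac{H\cdot(2\eta\cdot S+S^2)}{2H^3}\leq\frac{as}3+\frac{s^2}2\leq\frac{s(2\tau'+a)}{3}.
\]
It follows that
\[
q_2(E)=q_2(F)+q_2(G/F)-q_2(M)\leq\frac{(2\tau'+a)^2}6+\frac{s(2\tau'+a)}3\leq\frac{(2\tau+a)^2}6.
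\]
This proves \eqref{eq:ranktwo}.

In the abelian case we run the same induction with $N=L^{-1}$ and $a=0$. Here $D=tH$ and $\xi=\zeta=\eta=0$. The vanishing $\Hom(N,E)=0$ holds by hypothesis, and it passes to subsheaves. Case 1 reads $\tau^3/3-\kappa\tau\leq0$, which is \eqref{eq:ranktwo}. Case 2 is unchanged.

\emph{Arbitrary rank.} Let $F\subset E$ be the first step of the slope Harder--Narasimhan filtration. It is reflexive of rank at least two. Put $\tau=\mu(F)+t$ and $y=p_{E/F}''(t)\geq0$. By the Bogomolov inequality, every factor of the filtration satisfies $p'(t)\leq\frac\tau2p''(t)$. If $\rk F\geq3$, then $\tau\leq p_E''(t)/3$, and so $p_E'(t)\leq p_E''(t)^2/6$. If $\rk F=2$, then
\[
p_E'(t)\leq\frac{(2\tau+a)^2}6+\frac{\tau y}2\leq\frac{(2\tau+y+a)^2}6.\qedhere
\]
\end{proof}

\subsection{Arbitrary threefolds}

We need Langer's form of the Le Potier--Simpson estimate \cite[Theorem 3.3]{Lan04}. It implies that a torsion-free sheaf $V$ of rank $r\geq1$ with $\mu_{\max}(V)\leq\mu_0$ satisfies
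\begin{equation}\label{eq:langer}
h^0(V)\leq c(X,H,\mu_0)\,r(1+\log r)^3.
\end{equation}

\begin{thm}\label{thm:upper}
An integral curve $C\subset X$ of degree $d$ on no surface of degree less than $k$ satisfies $e(C)\leq\Phi(d,k)+O(k^2+1)$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:LLPZ} and \ref{thm:large} we may assume $d<k^2$. Theorem \ref{thm:large} with $\sqrt d$ in place of $k$ then gives $e(C)\leq k^3+c_\gamma$. So we may also assume that $k$ is large. Let $u\in[0,k]$ be as in the definition of $\Phi$, with $u=0$ if $d\leq k^2/3$.

Choose an integer $a_0\geq0$ such that $\omega_X^{-1}(a_0)$ is globally generated. This gives an exact sequence of vector bundles
\begin{equation}\label{eq:omega}
0\to\omega_X\to\OO_X(a_0)^{\oplus r_0}\to W\to0.
\end{equation}
Fix an integer $a_1>a_0$ with $a_1\geq\mu_{\max}(W)$. Let $n$ be the largest integer with $n<k$ and $n+\deg K_X<k$, and put $t=n-a_1=k-O(1)$. We apply Section \ref{sec:profile} with $\alpha=1$, and write $A=A_t$ and $B=B_t$. By Lemma \ref{lem:tail} we have $\rk A\leq t+1$.

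\emph{Step 1: $p_A(t)\leq O(k^2)$.} We may assume $A\neq0$. For $i\geq t+1$ the object $\OO_X(-i)[1]$ is tilt stable of slope at most zero, so $\Ext^1(A,\OO_X(-i))=0$. Also $\Hom(A,W(-n))=0$, since $\mu_{\min}(A)>-t$. Now \eqref{eq:omega} gives $\Ext^1(A,\omega_X(-n))=0$. By Serre duality,
\[
H^2(A\otimes L)=0\qquad\text{for } L=\OO_X(n)\text{ and } L=\omega_X(n).
\]
Both line bundles have degree less than $k$, so $H^0(\II_C\otimes L)=0$. Hence $H^0(A\otimes L)=H^0(\HH^{-1}(B)\otimes L)$. The sheaf $\HH^{-1}(B)\otimes L$ has rank $O(k)$ and $\mu_{\max}\leq O(1)$. Thus \eqref{eq:langer} gives $\chi(A\otimes L)\leq O(k^2)$. Adding the two Riemann--Roch formulas, we obtain
\begin{equation}\label{eq:RRsum}
2H^3p_A(n)+\frac{K_X^2+c_2(X)}{6}\cdot c_1(A(n))\leq O(k^2).
\end{equation}

Next we bound the class $c_1(A(n))$. Let $F_i$ be the slope Harder--Narasimhan factors of $A$, of ranks $r_i$. Write $c_1(F_i(t))=y_iH+D_i$ with $\deg D_i=0$. Then $y_i>0$ and $\sum y_i=t-\varphi(t)\leq t$. The form $\|D\|^2=-H\cdot D^2/H^3$ is positive definite on classes of degree zero. By the Bogomolov inequality,
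\[
0<w_A(t)\leq p_A'(t)\leq\sum_i\frac{y_i^2-\|D_i\|^2}{2r_i}.
\]
So $\sum\|D_i\|^2/r_i\leq t^2$, and the Cauchy--Schwarz inequality gives $\|\sum D_i\|\leq t\sqrt{\rk A}$. Thus $c_1(A(n))$ has size $O(k^{3/2})$, and \eqref{eq:RRsum} gives $p_A(n)\leq O(k^2)$. Finally $p_A(t)\leq p_A(n)$, because all derivatives of $p_A$ at $t$ are nonnegative.

\emph{Step 2: $\int_t^\infty\varphi\leq u^2/2+O(k)$.} We may assume $B\neq0$. If $A\neq0$ and $\varphi(t)\leq u$, the claim follows from Lemma \ref{lem:tail}. Otherwise $0\leq p_A''(t)\leq k-u$. Lemma \ref{lem:shape}(ii) and Proposition \ref{prop:reflexive} then give $w_A(t)\leq(k-u+a)^2/6$. By \eqref{eq:area} and \eqref{eq:identity},
\[
\int_t^\infty\varphi\leq d-\frac{k^2}2+\frac{(k-u)^2}6+O(k)\leq\frac{u^2}2+O(k).
\]

\emph{Step 3: conclusion.} Choose $z\geq t$ such that the barrier $\min\{t,(z-b)_+\}$ on $(t,\infty)$ has the same area as $\varphi$. The function $\rho$ is nondecreasing and locally Lipschitz. So Lemma \ref{lem:comparison} gives
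\[
\int_t^\infty(b-t)\varphi\,db\leq t^3\rho\left(\frac1{t^2}\int_t^\infty\varphi\right)\leq t^3\rho\left(\frac{u^2}{2k^2}+O\Big(\frac1k\Big)\right)\leq\frac{u^3}6+O(k^2).
\]
We have $\sigma^2/2\leq\int_0^\infty\varphi=d+1/2$, and hence $\sum\delta_i\leq\sigma=O(k)$. By \eqref{eq:moment} and Step 1,
\[
\frac{t^3}6-dt+e(C)=p_A(t)+p_B(t)\leq\frac{u^3}6+O(k^2).
\]
Since $t=k-O(1)$ and $d<k^2$, the theorem follows.
\end{proof}

\subsection{Abelian threefolds}

Let $X$ be an abelian threefold with $\NS(X)=\Z H$. The numbers $H\cdot\ch_2(E)/H^3$ for $E\in\mathrm D^b(X)$ form a discrete group $\Lambda\supset\frac12\Z$. For integers $0\leq j\leq k$, let $d_j$ be the least element of $\Lambda$ with
\[
d_j\geq\frac{k^2+kj+j^2}{3}.
\]
In particular $d_k=k^2$.

\begin{thm}\label{thm:abelian}
Let $k$ be a positive integer. Let $C\subset X$ be an integral curve of degree $d<k^2$ such that $H^0(\II_C\otimes L)=0$ for some $L\equiv kH$. Let $j\geq0$ be minimal with $d\leq d_j$. If $j=0$, then $e(C)\leq dk-k^3/6$. If $j\geq1$, then
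\[
e(C)\leq dk-\frac{k^3}6+\frac{(j-1)^3}6+\rho\left(d-d_j+j-\frac12\right).
\]
\end{thm}

\begin{proof}
Ample line bundles on $X$ have sections. So if a reflexive sheaf $E$ has $H^0(E\otimes L)=0$, then its rank one subsheaves have slope at most $-k$. For the same reason, $C$ lies on no surface of degree less than $k$. We apply Section \ref{sec:profile} with $\gamma=0$ and a small $\alpha>0$. Put $t=k-\alpha$, $A=A_t$ and $B=B_t$.

\emph{Step 1: $H^0(A\otimes L)=0$ for general $L\equiv kH$, and $p_A(t)\leq0$.} Suppose $\HH^{-1}(B)\neq0$, and let $V$ be the first step of its slope Harder--Narasimhan filtration. Then $V[1]$ is a subobject of $B$, so
\[
0\leq w_V(t)\leq\frac{\rk V}{2}\left((\mu(V)+t)^2-\alpha^2\right).
\]
As $\mu(V)\leq-t$, this gives $\mu(V)\leq-k$. A line bundle of slope $-k$ with a nonzero map to $\HH^{-1}(B)$ is therefore the double dual of a Jordan--H\"older factor of $V$. There are only finitely many of these. By semicontinuity, $H^0(\II_C\otimes L)=0$ for general $L$. Hence $H^0(A\otimes L)=0$ for general $L$.

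The object $L^{-1}[1]$ is $\nu_{\alpha,-t}$-stable of slope zero, so $H^2(A\otimes L)=\Hom(A,L^{-1}[1])^\vee=0$. All derivatives of $p_A$ at $t$ are nonnegative, and therefore
\[
p_A(t)\leq p_A(k)=\chi(A\otimes L)/H^3\leq0.
\]

\emph{Step 2: the area.} Put $D_0=0$ if $j=0$, and otherwise
\[
D_0=\max\left\{\frac{(j-1)^2}2,\ \frac{j^2}2+d-d_j\right\}=\frac{(j-1)^2}{2}+\left(d-d_j+j-\frac12\right)_+.
\]
Note that $D_0<k^2/2$. We claim that $\int_t^\infty\varphi\leq D_0+\alpha k$. We may assume $B\neq0$. The number $x=p_B''(k)=k-p_A''(k)$ is an integer, and $x\leq k$.

If $x<j$, then $A\neq0$. Lemma \ref{lem:tail} gives $0\leq x\leq j-1$, and it proves the claim.

Suppose $x\geq j$. By Lemma \ref{lem:shape}(ii), the sheaf $A$ is reflexive or zero. Step 1 and Proposition \ref{prop:reflexive} give $p_A'(k)\leq(k-j)^2/6$. Since $p_A'(k)\in\Lambda$, identity \eqref{eq:identity} improves this to
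\[
w_A(t)\leq p_A'(k)\leq\frac{k^2+j^2}2-d_j.
\]
By \eqref{eq:area} we get $\int_t^\infty\varphi\leq j^2/2+d-d_j+\alpha k$, which proves the claim.

\emph{Step 3: conclusion.} Every $D\in[0,k^2/2]$ can be written as $(i-1)^2/2+h$ with an integer $1\leq i\leq k$ and $0\leq h\leq i-\frac12$. Define
\[
\varphi_*(k+y)=(i-1-y)_++\min\{1,(z-y)_+\}\qquad(y>0),
\]
where $z\in[0,i]$ is chosen so that the second summand has area $h$. This is a barrier of type (b) on $(k,\infty)$, with $n=k+i$. Its area is $D$, and its first moment about $k$ is
\[
M(D):=\frac{(i-1)^3}6+\rho(h).
\]
The function $M$ is continuous, because $\rho(i-\frac12)=(i^3-(i-1)^3)/6$. We take $D=D_0+\alpha k$. By Step 1, inequality \eqref{eq:moment} and Lemma \ref{lem:comparison},
\[
p_{\II_C}(t)\leq p_B(t)\leq\int_k^\infty(b-k)\varphi\,db+\alpha\int_t^\infty\varphi+\frac{\alpha^2k}2\leq M(D)+\alpha D+\frac{\alpha^2k}2.
\]
Letting $\alpha\to0$ gives $p_{\II_C}(k)\leq M(D_0)$, which is the assertion.
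\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ppav}]
Here $\Lambda=\frac12\Z$, $d=n/2$, $d_j=n_j/2$ and $g=1+6e(C)$. For integers $q\geq1$ we have $6\rho(q/2)=(3q^2+1)/4$, and the integer part of this number is $\lceil3q^2/4\rceil$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{Pulling back space curves}

We first collect the known constructions in $\P^3$.

\begin{prop}[{\cite{GP78,HH88,BE21}}]\label{prop:P3}
For integers $k\gg0$ and $d\geq\frac16(k^2+4k+6)$, there is a smooth connected curve $C\subset\P^3$ of degree $d$ on no surface of degree less than $k$ with $e(C)\geq\Phi(d,k)-O(k^2)$.
\end{prop}

\begin{proof}
Recall that $e(C)=g-1+2d$ in $\P^3$. For $d>k(k-1)$ there are such curves with $e(C)=E(d,k)$ by \cite{GP78}, and $E(d,k)=\Phi(d,k)+O(k^2)$.

Put $g_0=1+d(k-1)-\binom{k+2}3$. For $d<\frac13(k^2+4k+6)$ and $k\geq13.8\cdot10^5$, there are such curves of genus $g_0$ by \cite{BE21}. In this range $g_0=\Phi(d,k)+O(k^2)$.

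In the remaining range, \cite{HH88} provides such curves of genus at least $g_0+\binom{f-k+4}3$, where $f\in[k-1,2k-6]$ is an integer with $3d=k^2-kf+f^2+O(k)$. The exact formula is recalled in \cite[Section 1]{MS18}. We get $f-k=u+O(1)$, and the claim follows.
\end{proof}

Let $mH$ be base point free. Four general sections define a finite flat morphism $\pi\colon X\to\P^3$ of degree $m^3H^3$ with $\pi^*\OO(1)=\OO_X(m)$.

\begin{lem}\label{lem:pullback}
Let $C_0\subset\P^3$ be an integral curve on no surface of degree less than an integer $k_0\geq2$. For general $h\in\mathrm{PGL}_4$, the curve $\pi^{-1}(hC_0)$ lies on no surface of degree less than $mk_0$.
\end{lem}

\begin{proof}
The surfaces in $X$ of degree less than $mk_0$ are parametrized by a projective scheme. As $\pi$ is flat, the subschemes $Z\subset\P^3$ for which $\pi^{-1}(Z)$ lies on such a surface form a closed subset of the Hilbert scheme. So it suffices to find one point outside this subset in the closure of the orbit of $C_0$.

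Let $I\subset\C[x_0,\dots,x_3]$ be the ideal of $C_0$. Its reverse lexicographic initial ideal defines a point $Z$ of the orbit closure. Since $x_3$ is a nonzerodivisor modulo $I$, no minimal generator of the initial ideal involves $x_3$; see \cite[Sections 15.7 and 15.8]{Eis95} for both facts. All generators have degree at least $k_0$. Thus $Z$ contains the fat point $Z'$ defined by $(x_0,x_1,x_2)^{k_0}$.

Let $S\supset\pi^{-1}(Z)$ be a surface. Choose a line $\ell\not\subset\pi(S)$ through the support of $Z'$. The curve $\pi^{-1}(\ell)$ is a complete intersection with no component in $S$. Hence
\[
m^2H^2\cdot S=\operatorname{length}\big(S\cap\pi^{-1}(\ell)\big)\geq\operatorname{length}\pi^{-1}(Z'\cap\ell)=k_0m^3H^3.
\]
This says $\deg S\geq mk_0$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $k=mk_0$ and $d=m^2d_0$ for integers $k_0\gg0$ and $d_0\geq\frac16(k_0^2+4k_0+6)$. There is a smooth connected curve $C\subset X$ of degree $d$ on no surface of degree less than $k$ with $e(C)\geq\Phi(d,k)-O(k^2)$.
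\end{thm}

\begin{proof}
Let $C_0$ be given by Proposition \ref{prop:P3} for $(d_0,k_0)$, and let $C=\pi^{-1}(hC_0)$ for general $h$. The curve $C$ is smooth by Kleiman's transversality theorem and connected by \cite{FH79}. By Lemma \ref{lem:pullback} it lies on no surface of degree less than $k$. Since $\II_C=\pi^*\II_{hC_0}$, we have $\deg C=m^2d_0$ and $e(C)=m^3e(C_0)$. It remains to note that $\Phi(m^2d_0,mk_0)=m^3\Phi(d_0,k_0)$.
\end{proof}

\subsection{An example}

We end with curves that attain the bound of Theorem \ref{thm:ppav} in degrees $d<k(k-1)$.

\begin{prop}\label{prop:example}
Let $(X,\Theta)$ be as in Theorem \ref{thm:ppav}. There is an integer $r_0\geq2$ such that, for all integers $k$ and $f$ with $5\leq f\leq k-1-r_0$, the bound of Theorem \ref{thm:ppav} is attained for $n=2k(k-1)+1-2f$.
\end{prop}

\begin{proof}
The threefold $X$ is the Jacobian of a smooth curve $Y\subset X$ of genus three. After translating $\Theta$, we may assume that $\omega_Y(-\Theta)$ has a nonzero section. By the Serre construction it defines an extension
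\[
0\to\OO_X\to F\to\II_Y(1)\to0,
\]
where $F$ is reflexive of rank two and $\ch(F)=(2,\Theta,0,0)$. A general translate of $\Theta$ does not contain $Y$, so $H^0(F\otimes P)=0$ for general $P\in\mathrm{Pic}^0(X)$. Choose $r_0\geq2$ such that $F(r)$ is globally generated for all $r\geq r_0$, and put $r=k-1-f$.

A general section of $F(r)\oplus\OO_X(1)$ vanishes at finitely many points at most. Its cokernel $F'$ has homological dimension at most one and is locally free on the complement $U$ of a finite set. Hence $F'$ is reflexive of rank two. The sheaf $F'(1)$ is globally generated, and $(f-2)\Theta$ is very ample. So the sections of $F'(f-1)$ generate the fibers at any two distinct points of $U$ simultaneously.

Let $C$ be the zero scheme of a general section of $F'(f-1)$. It is a Cohen--Macaulay curve, and it is smooth on $U$. The sections together with two distinct zeros in $U$ form a vector bundle over the complement of the diagonal in $U\times U$. This variety is irreducible, so the general zero scheme in $U$ is irreducible. Thus $C$ is integral, and by construction there is an exact sequence
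\[
0\to\OO_X(2-k)\oplus\OO_X(-r)\to F\oplus\OO_X(1-r)\to\II_C(k)\to0.
\]
It shows that $H^0(\II_C(k)\otimes P)=0$ for general $P$, that $\deg C=k(k-1)+\frac12-f$, and that
\[
k^3-3nk+g-1=\chi(\II_C(k))=(k-2)^3+r^3-(r-1)^3.
\]
On the other hand, $n_{k-2}=2k^2-4k+3<n\leq2k^2-2k+1=n_{k-1}$. So in Theorem \ref{thm:ppav} we have $j=k-1$ and $q=2r-1$. Since $\lceil3q^2/4\rceil=r^3-(r-1)^3$, equality holds.
\end{proof}

\end{document}
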